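\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\OO}{\mathbb O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\GH}{\widehat{\mathcal{GH}}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\title[Concordance invariance without birth and death maps]
{Concordance invariance in link grid homology without birth and death maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cavallo's theorem that the filtered grid homology of a link is
invariant under strong concordance. No map is assigned to a birth or a death. Instead, a
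connecting homomorphism shows that two filtrations on a single complex agree in homology.
The genus bounds for the $\tau$-invariant of a link also follow.
\end{abstract}

\maketitle

\section{Introduction}
The concordance invariant $\tau$ of a knot was extracted from knot Floer homology by
Ozsv\'ath and Szab\'o \cite{OS} and by Rasmussen \cite{Rasmussen}. Grid diagrams turn this
theory into combinatorics \cite{MOS,MOST}, and Sarkar \cite{Sarkar} used them to reprove
that $\tau$ bounds the slice genus. Our general reference for grid homology is \cite{Book}.

For an oriented link $L\subset S^3$, Cavallo \cite{Cavallo} studied the homology $\GH(L)$ of
the filtered simply blocked grid complex. This is a vector space over $\F=\Z/2\Z$ with a
Maslov grading $d$ and an Alexander filtration $\cF$, and its isomorphism type is recorded by
\[
 T_L(d,s)=\dim_\F\frac{\cF^s\GH_d(L)}{\cF^{s-1}\GH_d(L)}\:.
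\]
A cobordism from $L_1$ to $L_2$ is \emph{strong} if each of its components joins one
component of $L_1$ to one component of $L_2$. It is a \emph{strong concordance} if,
moreover, it has genus zero. The purpose of this paper is to give a simpler proof of
\cite[Theorem 1.2]{Cavallo}.

\begin{teo}[Cavallo]
\label{teo:main}
If $L_1$ and $L_2$ are strongly concordant, then there is an isomorphism
$\GH(L_1)\to\GH(L_2)$ which carries $\cF^s\GH_d(L_1)$ onto $\cF^s\GH_d(L_2)$ for all
$d,s\in\Z$. In particular $T_{L_1}=T_{L_2}$.
\end{teo}

The space $\GH_0(L)$ has dimension one, and $\tau(L)$ is defined by $T_L(0,\tau(L))=1$. With
a few more lines we recover the genus bounds of \cite{Cavallo}.

\begin{prop}[Cavallo]
\label{prop:genus}
\leavevmode
\begin{enumerate}[i)]
\item If there is a strong cobordism of genus $g$ from $L_1$ to $L_2$, then there is a graded
isomorphism $\GH(L_1)\to\GH(L_2)$ which, like its inverse, sends $\cF^s$ into $\cF^{s+g}$ for
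all $s$. In particular $|\tau(L_1)-\tau(L_2)|\leq g$.
\item If $L$ has $n$ components and slice genus $g_4(L)$, then $|\tau(L)|+1-n\leq g_4(L)$.
\end{enumerate}
\end{prop}

The proof in \cite{Cavallo} cuts a concordance into pieces and assigns a map to each of them.
Saddles are easy, and the work lies in births and deaths. For a birth it uses a map of Sarkar
between grids of different sizes, which counts snail-like domains; one has to know that this
count is a chain map, is filtered and is an isomorphism in homology. For a death it dualizes
the birth map, which requires a duality theorem for mirror images. Sarkar's maps are also the
basis of the generalization in \cite{Cavallo2}. In the holomorphic theory, concordance
invariance follows from Zemke's link cobordism maps and their grading formulas
\cite{Zemke1,Zemke2}, as explained in the introduction of \cite{Cavallo2}. Hedden and Raoux
\cite{HR} obtain it for their $\tau$-invariants of links from a relative adjunction inequality.

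We need no birth map, no duality and no formula for the homology of a disjoint union. For
Theorem \ref{teo:main} we do not even need the dimension of $\GH(L)$. Beyond the definition of
the complex we quote two basic facts about it from \cite{MOST}: its invariance under isotopy,
and the homotopy between two variables on the same component.

The idea is the following. When $b$ split unknots are joined to a link by $b$ bands, the
complex stays the same and the Alexander grading drops by at most $b$. Setting one variable on
each unknot equal to zero gives a composite $\delta$ of $b$ connecting homomorphisms, which
does not depend on the $X$-markings. After the band moves, every homology class has a preimage
under $\delta$ lying $b$ levels lower. Before the band moves, $\delta$ is filtered. Therefore
no homology class drops at all. It follows that the outcome is the same for every choice of
bands, and the trivial choice gives back the original link.

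Several ingredients are borrowed. The realization of a saddle by moving two $X$-markings, and
the use of components without a special $O$-marking, come from \cite{Sarkar,Cavallo}. The
normal form for cobordisms goes back to \cite{KSS} and is used in the same way in
\cite{Book,Cavallo}. Doubly marked squares represent split unknots in \cite{Sarkar} and
\cite[Section 8.4]{Book}. Our connecting homomorphism is a version of the basepoint map $\Phi$
of \cite{Sarkar2,Zemke1}. What appears to be new is its use in place of the birth and death
maps, in Lemma \ref{lemma:split} and Proposition \ref{prop:fusion}.

Section \ref{section:homology} fixes the notation and states the two quoted facts. Section
\ref{section:delta} contains three lemmas on the connecting homomorphism and the Alexander
filtration. In Section \ref{section:cobordisms} we deduce Theorem \ref{teo:main} and then
Proposition \ref{prop:genus}.

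\section{Filtered link grid homology}
\label{section:homology}

\subsection{The complex}
A grid diagram $D$ of size $N$ is a toroidal $N\times N$ grid with two disjoint sets of marked
squares, $\OO=\{O_1,\dots,O_N\}$ and $\X$, each having one square in every row and column.
Joining $O$ to $X$ in the rows and $X$ to $O$ in the columns, with vertical segments on top,
gives an oriented link. Let $n$ be its number of components. In an \emph{extended} diagram a
square may carry both markings, and then it counts as a component. Diagrams are not extended
unless we say so.

A grid state $x$ is a set of $N$ lattice points, one on each horizontal and each vertical
circle. We draw states in $[0,N)^2$ and put the markings at the centres of their squares. For
two points of the plane set $\cJ(p,q)=\frac12$ if $(p_1-q_1)(p_2-q_2)>0$ and $\cJ(p,q)=0$
otherwise, and extend $\cJ$ bilinearly. For $P=\OO$ or $P=\X$ let
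\[
 M_P(x)=\cJ(x-P,x-P)+1\:,\qquad\text{and put}\qquad
 A(x)=\frac{M_\OO(x)-M_\X(x)}2-\frac{N-n}2\:.
\]
These give the Maslov grading $M_\OO$ and the Alexander grading $A$.

Let $S\subset\OO$ be any subset; its elements are called \emph{special}. We write $C(S)$ for
the free module generated by the states over $\F[V_i:O_i\notin S]$. Each variable lowers the
Maslov grading by $2$ and $A$ by $1$. The subspace $\cF^sC(S)$ is spanned by the products of a
monomial and a state that have $A\leq s$.

\subsection{The differential}
Let $\mathrm{Rect}^\circ(x,y)$ be the set of rectangles on the torus whose lower left and
upper right corners form $x\setminus y$, whose other two corners form $y\setminus x$, and
whose interior misses $x$. The differential of $C(S)$ is the module map given by
\[
 \partial x=\sum_y\ \sum_{\substack{r\in\mathrm{Rect}^\circ(x,y)\\ r\cap S=\emptyset}}
 \Big(\prod_{O_i\in r}V_i\Big)\,y\:.
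\]
One has $\partial^2=0$, and $M_P(x)-M_P(y)=1-2\,\#(r\cap P)$ for every
$r\in\mathrm{Rect}^\circ(x,y)$ \cite[Section 2.2]{MOST}. Each of these identities involves
only one set of markings, so it also holds for extended diagrams. The second one shows that
\begin{equation}
\label{eq:drop}
 \text{the term of $\partial x$ given by $r$ has Alexander grading } A(x)-\#(r\cap\X)\:.
\end{equation}
Thus $\cF$ is a filtration by subcomplexes. Observe that $\X$ enters only through $\cF$: the
graded complex $C(S)$ does not depend on it.

\subsection{The homology}
Let $H(S)$ be the homology of $C(S)$, and let $\cF^sH(S)$ consist of the classes represented
by cycles in $\cF^sC(S)$. If $S$ has exactly one marking on each component of the link $L$,
then $H(S)$ is by definition $\GH(L)$. A map is \emph{filtered} if it sends $\cF^s$ into
$\cF^s$ for all $s$. A \emph{filtered isomorphism} is a Maslov graded isomorphism which is
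filtered and has a filtered inverse.

Here are the two facts that we quote.

\begin{lemma}[{\cite[Section 2.3]{MOST}}]
\label{lemma:homotopy}
If $O_i$ and $O_j$ lie on the same component, then there is a module endomorphism $h$ of
$C(\emptyset)$ such that $\partial h+h\partial=V_i+V_j$ and $h(\cF^s)\subset\cF^{s-1}$ for all
$s$.
\end{lemma}

For two consecutive $O$-markings, $h$ counts the rectangles that contain the $X$-marking
between them.

\begin{teo}[{\cite[Theorem 1.2]{MOST}}]
\label{teo:isotopy}
Let $D$ represent the oriented link $K_1\cup\dots\cup K_n$, with $O_i$ on $K_i$ for
$i=1,\dots,n$. The graded, filtered chain homotopy type of $C(\emptyset)$ over
$\F[V_1,\dots,V_n]$ depends only on the link.
\end{teo}

In \cite{MOST} this is phrased with one Alexander grading for each component and with filtered
quasi-isomorphisms. Our $A$ is the sum of those gradings, and for these free complexes
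filtered quasi-isomorphism and filtered homotopy equivalence are the same relation
\cite[Proposition A.8.1]{Book}.

\section{The connecting homomorphism in the filtered theory}
\label{section:delta}

\subsection{Definition}
For $O_j\notin S$ write $S+j=S\cup\{O_j\}$. The exact sequence
\begin{equation}
\label{eq:sequence}
 0\longrightarrow C(S)\xrightarrow{\ V_j\ }C(S)\longrightarrow C(S+j)\longrightarrow0
\end{equation}
has a connecting homomorphism
\[
 \delta_j:H(S+j)\longrightarrow H(S)\:,\qquad\delta_j[w]=\big[V_j^{-1}\partial w\big]\:,
\]
where $w\in C(S)$ is a cycle modulo $V_j$. This map does not depend on $\X$.

The equivalences of Theorem \ref{teo:isotopy} and their homotopies are linear over
$\F[V_1,\dots,V_n]$. For $S\subset\{O_1,\dots,O_n\}$ they therefore descend to $C(S)$, and for
$j\leq n$ they give maps of the sequences \eqref{eq:sequence}. So, as long as the markings
involved lie on distinct components, \emph{the spaces $H(S)$ and the maps $\delta_j$ depend,
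up to filtered isomorphism, only on the link and on the components which carry these
markings}. This is how we use Theorem \ref{teo:isotopy}.

\begin{lemma}
\label{lemma:delta}
Let $O_j\notin S$.
\begin{enumerate}[i)]
\item If the component of $O_j$ contains a marking of $S$, then
$\cF^sH(S)\subset\delta_j\big(\cF^{s-1}H(S+j)\big)$.
\item If, in an extended diagram, $O_j$ shares its square with an $X$-marking, then $\delta_j$
is filtered.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Apply Lemma \ref{lemma:homotopy} with $O_i\in S$. On the quotient $C(S)$ it reads
$\partial h+h\partial=V_j$. If $v\in\cF^sC(S)$ is a cycle, then $hv\in\cF^{s-1}C(S)$ and
$\partial(hv)=V_jv$. Hence $[v]=\delta_j[hv]$.

ii) Regard a cycle $w\in\cF^sC(S+j)$ as an element of $C(S)$ not involving $V_j$. In
$\partial w$ the terms given by rectangles that miss $O_j$ cancel. All other rectangles
contain an $X$-marking, so $\partial w\in\cF^{s-1}C(S)$ by \eqref{eq:drop}. Hence
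$V_j^{-1}\partial w\in\cF^sC(S)$.
\end{proof}

\subsection{Swapping two \texorpdfstring{$X$}{X}-markings}
Suppose that two $X$-markings occupy a diagonal of a $2\times2$ block in $[0,N]^2$. A
\emph{swap} moves them to the other diagonal, as in Figure \ref{fig:swap}. It changes the
filtration of $C(S)$ and nothing else.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
 \fill[gray!25] (0.5,0.5) rectangle (1.5,1.5);
 \draw[help lines] (0,0) grid (2,2);
 \node[inner sep=1pt] (a) at (0.5,1.5) {$X$};
 \node[inner sep=1pt] (b) at (1.5,0.5) {$X$};
 \draw[thick] (-1,1.5)--(a); \draw[thick,->] (a)--(0.5,-0.8);
 \draw[thick] (3,0.5)--(b);  \draw[thick,->] (b)--(1.5,2.8);
 \draw[<->] (4,1)--(5,1);
 \draw[help lines] (7,0) rectangle (9,2);
 \draw[help lines] (8,0)--(8,2); \draw[help lines] (7,1)--(9,1);
 \node[inner sep=1pt] (c) at (8.5,1.5) {$X$};
 \node[inner sep=1pt] (d) at (7.5,0.5) {$X$};
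 \draw[thick] (6,1.5)--(c);  \draw[thick,->] (c)--(8.5,2.8);
 \draw[thick] (10,0.5)--(d); \draw[thick,->] (d)--(7.5,-0.8);
\end{tikzpicture}
\caption{A swap that realizes the band move along the shaded square}
\label{fig:swap}
\end{figure}

\begin{lemma}[compare \cite{Sarkar}]
\label{lemma:swap}
Let $D$ and $D'$ be possibly extended diagrams, with $n$ and $n'$ components, that differ by
$k$ swaps. Then their Alexander gradings satisfy
\[
 \Big|A'-A-\frac{n'-n}2\Big|\leq\frac k2\:.
\]
In particular, if $n'=n-k$ then $A-k\leq A'\leq A$.
\end{lemma}
\begin{proof}
It suffices to show that $M_{\X'}(x)-M_\X(x)=\pm1$ for a single swap. Let $c$ be the centre of
the block; by symmetry we may assume that $\X'$ contains its lower left and upper right
squares. If $p\neq c$ is a lattice point, or an $X$-marking outside the block, then
$\cJ(p,\cdot)$ is constant along the rows of the block or along its columns, so
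$\cJ(p,\X'-\X)=0$. On the other hand $\cJ(c,\X'-\X)=1$. The two markings in the block, paired
with each other, contribute $1$ to $\cJ(\X',\X')$ and $0$ to $\cJ(\X,\X)$. Therefore
\[
 M_{\X'}(x)-M_\X(x)=1-2\cJ(x,\X'-\X)\:,
\]
which is $-1$ if $c\in x$ and $1$ otherwise.
\end{proof}

\subsection{Split unknots}
A component is a \emph{split unknot} if it bounds a disk disjoint from the rest of the link.
Such a component can be drawn as a doubly marked square, so Lemma \ref{lemma:delta} ii)
suggests the next statement. Since Theorem \ref{teo:isotopy} is quoted only for ordinary
diagrams, we pass through a $2\times2$ block.

\begin{lemma}
\label{lemma:split}
Suppose that $O_j\notin S$ lies on a split unknot and that the markings of $S+j$ lie on
distinct components. Then $\delta_j$ is filtered.
\end{lemma}
\begin{proof}
By Theorem \ref{teo:isotopy} we are free to choose the diagram. Take one in which the unknot
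fills a $2\times2$ block, with $O$-markings $O_j$ and $O_k$. A swap in this block puts an
$X$-marking on each of them and creates one more component. By Lemma \ref{lemma:swap}, the
filtration $\cE$ of the resulting extended diagram satisfies
$\cF^{s-1}\subset\cE^s\subset\cF^s$. Lemma \ref{lemma:delta} i) applies to $\delta_k$ and
$\cF$, while Lemma \ref{lemma:delta} ii) applies to $\delta_j$, $\delta_k$ and $\cE$. Hence
\[
 \delta_j\cF^sH(S+j)\subset\delta_j\delta_k\cF^{s-1}H(S+j+k)
 \subset\delta_j\delta_k\cE^sH(S+j+k)\subset\cE^sH(S)\subset\cF^sH(S)\:.\qedhere
\]
\end{proof}

\section{Cobordisms}
\label{section:cobordisms}

\subsection{Band moves and fusions}
All band moves are compatible with the orientations. If $L'$ is obtained from $L$ by moves
along $k$ disjoint bands, then $L$ and $L'$ have grid diagrams that differ by $k$ swaps
(compare \cite[Section 3]{Sarkar}). To see this, shrink the bands by an isotopy until each one
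appears in a projection as the shaded square of Figure \ref{fig:swap}. Make the rest of the
projection rectilinear and generic, with vertical overpasses. When the squares are small
enough, the two corners marked $X$ lie in adjacent rows and adjacent columns of the resulting
grid.

Let $L\sqcup\bigcirc_b$ be the split union of $L$ and the $b$-component unlink. A family of
disjoint bands on this link defines a graph, with a vertex for each component and an edge for
each band. Suppose that the graph is a forest in which every tree contains exactly one
component of $L$. Then there are $b$ bands, and the band moves produce a link with one
component for each tree. We call this link a \emph{fusion} of $L$.

\begin{prop}
\label{prop:fusion}
If $L'$ is a fusion of $L$, then $\GH(L')$ and $\GH(L)$ are filtered isomorphic.
\end{prop}
\begin{proof}
Choose diagrams $D$ of $L\sqcup\bigcirc_b$ and $D'$ of $L'$ that differ by $b$ swaps, one for
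each band. Call their filtrations $\cF$ and $\cG$ respectively. By Lemma \ref{lemma:swap},
\begin{equation}
\label{eq:sandwich}
 \cG^{s-b}\subset\cF^s\subset\cG^s
\end{equation}
for every set of special markings. Let $S$ consist of one $O$-marking on each component of
$L$. In $D'$ it has one marking on each component of $L'$, so $(H(S),\cG)=\GH(L')$. Pick
markings $O_1,\dots,O_b$, one on each component of $\bigcirc_b$, put
$S^+=S\cup\{O_1,\dots,O_b\}$ and consider
\[
 \delta=\delta_1\circ\dots\circ\delta_b:H(S^+)\longrightarrow H(S)\:.
\]
We have
\[
 \cG^sH(S)\ \subset\ \delta\big(\cG^{s-b}H(S^+)\big)\ \subset\ \delta\big(\cF^sH(S^+)\big)
 \ \subset\ \cF^sH(S)\ \subset\ \cG^sH(S)\:.
\]
The first inclusion is Lemma \ref{lemma:delta} i), applied $b$ times in $D'$, where every
component meets $S$. The third is Lemma \ref{lemma:split}, applied $b$ times in $D$, where
$O_1,\dots,O_b$ lie on distinct split unknots. The other two come from \eqref{eq:sandwich}.

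Thus the two filtrations of $H(S)$ are equal, and $\GH(L')=(H(S),\cF)$. The right-hand side is
computed from a diagram of $L\sqcup\bigcirc_b$. By Theorem \ref{teo:isotopy} it depends, up to
filtered isomorphism, on $L$ and $b$ but not on the bands. Finally, $L$ is itself a fusion of
$L$ with $b$ bands: span $\bigcirc_b$ by disjoint disks in the complement of $L$, and join each
unknot to $L$ by a band that misses the interiors of all the disks.
\end{proof}

\subsection{Strong concordance invariance}
A cobordism from $L_1$ to $L_2$ is a compact oriented surface $\Sigma$, smoothly and properly
embedded in $S^3\times[0,1]$, with boundary $(-L_1)\times\{0\}\cup L_2\times\{1\}$ and with
every component meeting both ends. By standard Morse theory, $\Sigma$ can be isotoped so that
its $b_1$ minima come first, its saddles lie in a single level, and its $b_2$ maxima come last;
see \cite{KSS}, \cite[Appendix B]{Book} or the proof of \cite[Lemma 2.1]{Sarkar}. Then
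$L_2\sqcup\bigcirc_{b_2}$ is obtained from $L_1\sqcup\bigcirc_{b_1}$ by moves along
$b_1+b_2-\chi(\Sigma)$ disjoint bands, which may be performed in any order. The following
consequence is well known.

\begin{lemma}
\label{lemma:normal}
There are fusions $L_1'$ of $L_1$ and $L_2'$ of $L_2$ such that $L_2'$ is obtained from $L_1'$
by moves along $-\chi(\Sigma)$ disjoint bands. The cobordism traced by these moves is $\Sigma$
with a collar of its boundary removed.
\end{lemma}
\begin{proof}
The components of the graph of the bands on $L_1\sqcup\bigcirc_{b_1}$ correspond to the
components of $\Sigma$, so each of them has a vertex from $L_1$. Hence there is a spanning
forest with exactly one vertex from $L_1$ in every tree. Perform its $b_1$ band moves first.
They give a fusion $L_1'$ of $L_1$, and the part of $\Sigma$ below $L_1'$ consists of one
annulus for each tree, so it is a collar of $L_1$. The same argument, applied to the rest of
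$\Sigma$ turned upside down, selects $b_2$ of the remaining bands and gives $L_2'$. There are
$-\chi(\Sigma)$ bands left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
A strong concordance has Euler characteristic zero, so by Lemma \ref{lemma:normal} the links
$L_1$ and $L_2$ have a common fusion $L'$. By Proposition \ref{prop:fusion}, both $\GH(L_1)$
and $\GH(L_2)$ are filtered isomorphic to $\GH(L')$.
\end{proof}

\subsection{Bounds for the genus}
Only in this subsection do we use that $\GH_0(L)\cong\F$ and that $\GH_d(L)=0$ for $d>0$; see
\cite{MOS,MOST} or \cite[Theorem 3.1]{Sarkar}.

\begin{proof}[Proof of Proposition \ref{prop:genus}]
Let $\Sigma$ be a cobordism from $L_1$ to $L_2$, where $L_i$ has $n_i$ components. By Lemma
\ref{lemma:normal} and Proposition \ref{prop:fusion} we may assume that $\Sigma$ is given by
$-\chi(\Sigma)$ swaps between diagrams of $L_1$ and $L_2$. Their Alexander gradings satisfy
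\begin{equation}
\label{eq:genus}
 \Big|A_2-A_1-\frac{n_2-n_1}2\Big|\leq-\frac{\chi(\Sigma)}2
\end{equation}
by Lemma \ref{lemma:swap}.

i) Each $O$-marking stays on one component of $\Sigma$. Since $\Sigma$ is strong, a set $S$
with one marking on each component of $L_1$ also has one on each component of $L_2$. Equation
\eqref{eq:genus} reads $|A_2-A_1|\leq g$, so the identity of $H(S)$ is the required map.

ii) We first recall why $\tau$ can be computed with all markings special. If $S$ meets every
component and $O_j\notin S$, then $V_j:\cF^{s+1}C(S)\to\cF^sC(S)$ is injective, has cokernel
$\cF^sC(S+j)$ and is null-homotopic by the map $h$ of Lemma \ref{lemma:homotopy}. So $h$ splits
the long exact sequences, for all $s$ at once, and
\[
 \cF^sH_d(S+j)\cong\cF^sH_d(S)\oplus\cF^{s+1}H_{d+1}(S)\:.
\]
As $\GH(L)$ vanishes in positive gradings, induction gives
$\cF^sH_0(\OO)\cong\cF^s\GH_0(L)$ for any diagram of $L$.

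Now apply \eqref{eq:genus} to $H_0(\OO)$, which is common to the two diagrams. We obtain
\[
 \Big|\tau(L_2)-\tau(L_1)-\frac{n_2-n_1}2\Big|\leq-\frac{\chi(\Sigma)}2\:.
\]
A surface of genus $g$ in $D^4$ with boundary $L$ can be made connected by tubes without
changing its genus. Removing a small ball around an interior point of the surface gives a
cobordism from the unknot to $L$ with $-\chi=2g+n-1$. The $2\times2$ diagram shows that the
unknot has $\tau=0$. Hence $-g\leq\tau(L)\leq g+n-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cavallo} A.~Cavallo, \emph{The concordance invariant tau in link grid homology},
Algebr. Geom. Topol. \textbf{18} (2018), 1917--1951; arXiv:1512.08778.

\bibitem{Cavallo2} A.~Cavallo, \emph{Locally equivalent Floer complexes and unoriented link
cobordisms}, arXiv:1911.03659.

\bibitem{HR} M.~Hedden and K.~Raoux, \emph{Knot Floer homology and relative adjunction
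inequalities}, arXiv:2009.05462.

\bibitem{KSS} A.~Kawauchi, T.~Shibuya and S.~Suzuki, \emph{Descriptions on surfaces in
four-space I. Normal forms}, Math. Sem. Notes Kobe Univ. \textbf{10} (1982), 75--125.

\bibitem{MOS} C.~Manolescu, P.~Ozsv\'ath and S.~Sarkar, \emph{A combinatorial description of
knot Floer homology}, Ann. of Math. \textbf{169} (2009), 633--660.

\bibitem{MOST} C.~Manolescu, P.~Ozsv\'ath, Z.~Szab\'o and D.~Thurston, \emph{On combinatorial
link Floer homology}, Geom. Topol. \textbf{11} (2007), 2339--2412; arXiv:math/0610559.

\bibitem{Book} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Grid homology for knots and
links}, Math. Surveys Monogr. \textbf{208}, Amer. Math. Soc., 2015.

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball genus},
Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem{Rasmussen} J.~Rasmussen, \emph{Floer homology and knot complements}, PhD thesis,
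Harvard University, 2003.

\bibitem{Sarkar} S.~Sarkar, \emph{Grid diagrams and the Ozsv\'ath--Szab\'o tau-invariant},
Math. Res. Lett. \textbf{18} (2011), 1239--1257; arXiv:1011.5265.

\bibitem{Sarkar2} S.~Sarkar, \emph{Moving basepoints and the induced automorphisms of link
Floer homology}, Algebr. Geom. Topol. \textbf{15} (2015), 2479--2515.

\bibitem{Zemke1} I.~Zemke, \emph{Link cobordisms and functoriality in link Floer homology},
J. Topol. \textbf{12} (2019), 94--220.

\bibitem{Zemke2} I.~Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology},
Quantum Topol. \textbf{10} (2019), 207--323.

\end{thebibliography}

\end{document}
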